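\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\operatorname{Cl}}

\title[The Novikov conjecture for extensions]{A simple proof of the Novikov
conjecture for extensions of coarsely embeddable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable discrete group with a normal subgroup $N$ such that $N$
and $G/N$ coarsely embed into Hilbert space. Deng proved that the Baum--Connes
assembly map of $G$ is injective for all coefficients. We give a short proof
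which applies one Bott element construction twice. It uses neither Tu's theorem
on a-T-menable groupoids nor a permanence theorem for extensions, and it needs
Bott periodicity only in finite dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The Novikov conjecture predicts that the higher signatures of a closed oriented
manifold depend only on its oriented homotopy type. Many of its known cases come
from operator $K$-theory. For a countable discrete group $G$ and a
$G$-$C^*$-algebra $B$, consider the Baum--Connes assembly map
\[
\mu_B\colon KK^G_*(\mathcal{E}G,B)\longrightarrow K_*(B\rtimes_{\mathrm r}G),
\]
whose domain is the equivariant $K$-homology, with $G$-compact supports, of the
universal proper $G$-space \cite{BCH}. The strong Novikov conjecture with
coefficients in $B$ is the statement that $\mu_B$ is injective. For $B=\C$ it
implies the Novikov conjecture for $G$ (see \cite{Kas88,BCH}).

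Equip a countable group $\Lambda$ with a proper left-invariant metric
$d(m,n)=|m^{-1}n|$. Following Gromov, $\Lambda$ is \emph{coarsely embeddable}
if there are a map $f$ from $\Lambda$ to a Hilbert space and non-decreasing
functions $\rho_\pm\colon[0,\infty)\to[0,\infty)$ tending to infinity such that
\begin{equation}\label{eq:ce}
\rho_-(|m^{-1}n|)\le\|f(m)-f(n)\|\le\rho_+(|m^{-1}n|)\qquad(m,n\in\Lambda).
\end{equation}
Such groups satisfy the strong Novikov conjecture with coefficients, by the
work of Yu \cite{Yu} and Skandalis--Tu--Yu \cite{STY}. Arzhantseva and Tessera
\cite{AT} showed that this class is not closed under extensions. Nevertheless,
Deng proved the following theorem, of which we give a new proof.

\begin{thm}[{\cite[Theorem 1.1]{Deng}}]\label{thm:main}
Let $N$ be a normal subgroup of a countable discrete group $G$, and suppose
that $N$ and $G/N$ are coarsely embeddable. Then $\mu_B$ is injective for every
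$G$-$C^*$-algebra $B$.
\end{thm}

Deng's proof cuts twisted Roe algebras and localization algebras into pieces
governed by the finite extensions of $N$ in $G$. Each piece is then treated by
Tu's theorem \cite{Tu}, the groupoid version of the Higson--Kasparov theorem
\cite{HK}. The shortest earlier proof we know is that of Dell'Aiera
\cite[Theorem 5.3]{Del}, which also covers Hecke pairs. It starts from a compact
space constructed by Deng, applies Tu's theorem on both sides of the extension,
and joins the results by a partial assembly map and Shapiro's lemma. Like the
extension theorems of \cite{CE,OO} and \cite[Theorem 1.2]{Zhang}, both proofs
require \emph{bijectivity} of assembly maps for the finite extensions of $N$.

We avoid these subgroups altogether. Over any proper $G/N$-space, an explicit
average, formula \eqref{eq:kernel}, turns negative type kernels on the cosets of
$N$ into a proper family of kernels on all of $G$. So a first Bott element makes
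the coefficient algebra proper for $G/N$, and a second one, built in the same
way, makes it proper for $G$. Neither element has to be inverted
$G$-equivariantly, so no infinite-dimensional Dirac operator is needed. Beyond
the formal properties of $KK$-theory, we use three standard results about it,
none of which concerns coarse embeddings or extensions.

Several ideas are borrowed. The algebra in Section \ref{sec:bott} is that of
Higson, Kasparov and Trout \cite{HKT}, in the parametrized form due to Tu
\cite{Tu}, and its odd Bott element comes from \cite{HK}. As in Gong--Wu--Yu
\cite{GWY}, we realize it by functions on the whole Euclidean space; we select
these functions by an invariance condition. Proving injectivity with a Bott map
alone is the strategy of Kasparov and Yu \cite{KY}, which Deng follows for the
quotient. The use of compact convex spaces is due to Higson \cite{Hig} (see also
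\cite{STY}), and the copying of a coarse embedding to all cosets appears in
\cite[Section 4.1]{Deng}.

The plan of the paper is the following. Section \ref{sec:prelim} states the
results we quote. Section \ref{sec:bott} associates a proper algebra and a Bott
element to a proper family of kernels. Its outcome is a weak form of Tu's
theorem, which we prove directly. Section \ref{sec:geom} constructs the kernels,
and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{The Baum--Connes map and finite subgroups}\label{sec:prelim}

In this section, we fix terminology and state the three results from
$KK$-theory on which the proof rests. Throughout, $G$ is a countable discrete
group. A \emph{$G$-space} is second countable, locally compact and Hausdorff,
and a \emph{$G$-algebra} is a separable $G$-$C^*$-algebra. Non-separable
coefficients are treated in Section \ref{sec:proof}. All $C^*$-algebras,
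including Clifford algebras, are trivially graded.

\subsection{Proper algebras}
A $G$-algebra $D$ is \emph{over} a $G$-space $T$ if it is equipped with an
equivariant $*$-homomorphism from $C_0(T)$ to the center of the multiplier
algebra $M(D)$ such that $C_0(T)D$ is dense in $D$. An action is \emph{proper}
if $\{g: C\cap gC\neq\emptyset\}$ is finite for every compact set $C$.

\begin{defn}
Let $\Gamma$ be a quotient of $G$. A $G$-algebra is \emph{$\Gamma$-proper} if it
is over a proper $\Gamma$-space, on which $G$ acts through $\Gamma$.
\end{defn}

If $\Gamma$ is finite, every $G$-algebra is $\Gamma$-proper, since it is over a
point. For $\Gamma=G$ we get the usual proper algebras, to which the generalized
Green--Julg theorem applies.

\begin{thm}[\cite{CEM}; see also \cite{GHT}]\label{thm:proper}
If $D$ is a $G$-proper $G$-algebra, then $\mu_D$ is bijective.
\end{thm}

\subsection{Restriction to finite subgroups}
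An element $x\in KK^G_i(D,D')$ acts on both sides of the assembly map by
Kasparov products, and $\mu_{D'}\circ x_*=x_*\circ\mu_D$. For a finite group
$H$, write $K^H_*(D)=KK^H_*(\C,D)\cong K_*(D\rtimes H)$. This functor commutes
with inductive limits.

\begin{defn}
We call $x$ a \emph{weak $K$-equivalence} from $D$ to $D'$ if it induces an
isomorphism $K^H_*(D)\to K^H_{*+i}(D')$ for every finite subgroup $H\le G$.
\end{defn}

Weak $K$-equivalences are closed under composition.

\begin{thm}[{\cite[Theorem 1.5]{CEO}, \cite[Proposition 1.6]{ELPW}}]
\label{thm:down}
A weak $K$-equivalence $x\in KK^G_i(D,D')$ induces an isomorphism
\[
KK^G_*(\mathcal{E}G,D)\longrightarrow KK^G_{*+i}(\mathcal{E}G,D').
\]
\end{thm}

The statement in \cite{ELPW} has $i=0$; the case $i=1$ follows by suspending
$D'$.

\subsection{Bott periodicity}
Suppose that $D\to M(D')$ is an equivariant $*$-homomorphism and that
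$F\in M(D')$ is self-adjoint and commutes with $D$. If
\begin{equation}\label{eq:cycle}
d(1-F^2)\in D'\quad\text{and}\quad d(gF-F)\in D'\qquad(d\in D,\ g\in G),
\end{equation}
then $F$ defines a class in $KK^G_1(D,D')$.

For a real inner product space $U$, let $\Cl(U)$ be the complex Clifford
$C^*$-algebra, in which $v=v^*$ and $v^2=\|v\|^2$ for $v\in U$. Suppose that $U$
underlies a finite-dimensional unitary representation of a finite group $H$.
Then $\Cl(U)\cong\operatorname{End}(\bigwedge_\C U)$ equivariantly. The parity
operator of $\bigwedge_\C U$ is an $H$-invariant self-adjoint unitary
$\varepsilon\in\Cl(U)$ which anticommutes with $U$.

\begin{thm}[{\cite{At}, \cite[\S5]{Kas80}}]\label{thm:bott}
For such $U$, the multiplier
\[
(v,r)\longmapsto\frac{v+r\varepsilon}{\sqrt{1+\|v\|^2+r^2}}
\]
defines an invertible element of $KK^H_1\big(\C,C_0(U\times\R,\Cl(U))\big)$.
\end{thm}

Under the Morita equivalence between $\Cl(U)$ and $\C$, this is the usual
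formula for the exterior product of the Bott elements of $U$ and $\R$.

\section{$C^*$-algebras associated to families of kernels}\label{sec:bott}

In this section, $\Gamma$ is a quotient of $G$ and $T$ is a $\Gamma$-space. We
show how kernels parametrized by $T$ make a coefficient algebra $\Gamma$-proper.

A kernel $k\colon S\times S\to\R$ on a set $S$ is of \emph{negative type} if it
is symmetric, vanishes on the diagonal, and satisfies
$\sum_{g,h}v(g)v(h)k(g,h)\le0$ for every finitely supported $v\colon S\to\R$ with
sum zero. For example, $\|f(g)-f(h)\|^2$ is of negative type for every map $f$
from $S$ to a Hilbert space.

\begin{defn}\label{def:family}
A \emph{proper family of kernels} over $T$ is a family $(k_t)_{t\in T}$ of
negative type kernels on $\Gamma$ such that
\begin{enumerate}
\item $t\mapsto k_t(g,h)$ is continuous for all $g,h\in\Gamma$;
\item $k_{\gamma t}(\gamma g,\gamma h)=k_t(g,h)$ for all $\gamma,g,h\in\Gamma$
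and $t\in T$;
\item for each compact $C\subset T$ and each $R>0$, only finitely many
$g\in\Gamma$ satisfy $k_t(e,g)\le R$ for some $t\in C\cap gC$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:step}
If there is a proper family of kernels over $T$, then every $G$-algebra $D$ over
$T$ admits a weak $K$-equivalence to a $\Gamma$-proper $G$-algebra.
\end{thm}

For finite $\Gamma$ the identity of $D$ will do, so we assume in this section
that $\Gamma$ is infinite.

\subsection{The algebra}
Let $V$ and $E$ be the sets of finitely supported real functions on $\Gamma$
with sum $0$ and sum $1$, respectively. Thus $E$ is an affine space with
direction $V$, and $\Gamma$ acts on both by left translation. For $t\in T$, the
formula
\[
\langle v,w\rangle_t=\sum_g v(g)w(g)-\frac12\sum_{g,h}v(g)w(h)k_t(g,h)
\]
defines an inner product on $V$, which is positive definite thanks to the first
sum. It is continuous in $t$, and
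\[
\langle gv,gw\rangle_{gt}=\langle v,w\rangle_t,\qquad
k_t(g,h)\le\|\delta_g-\delta_h\|_t^2 .
\]
For a subspace $U\subset V$, let $\Cl_t(U)\subset\Cl_t(V)$ be its Clifford
algebra for this inner product. If $U$ is finite-dimensional, these algebras
form a bundle over $T$, which the Gram--Schmidt process trivializes.

The bounded functions $a$ on $T\times E$ with $a(t,\xi)\in\Cl_t(V)$ form a
$C^*$-algebra under pointwise operations. The group $\Gamma$ acts on it by
$(ga)(gt,g\xi)=g\cdot a(t,\xi)$. Below, $L$ and $L'$ denote finite-dimensional
affine subspaces of $E$, with directions $U$ and $U'$.

\begin{defn}
Let $\A_L$ be the $C^*$-algebra of those bounded functions $a$ such that
\begin{enumerate}
\item[(a)] $a(t,\theta\xi)=\theta\cdot a(t,\xi)$ for every bijective affine
isometry $\theta$ of $(E,\|\cdot\|_t)$ fixing $L$ pointwise, where $\theta$ acts
on $\Cl_t(V)$ through its linear part;
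\item[(b)] for every $L'\supset L$, the restriction of $a$ to $T\times L'$ is a
continuous section of $(\Cl_t(U'))_t$ vanishing at infinity.
\end{enumerate}
Let $\A$ be the closure of $\bigcup_L\A_L$.
\end{defn}

By definition, $\A_L\subset\A_{L'}$ for $L\subset L'$, and $g\A_L=\A_{gL}$. Hence
$\A$ is a $\Gamma$-$C^*$-algebra. The algebra $C_0(T)$ acts on it by pointwise
multiplication.

\begin{lem}\label{lem:form}
The elements of $\A_L$ are exactly the functions of the form
\begin{equation}\label{eq:form}
a(t,\eta+r\nu)=a_0(t,\eta,r)+a_1(t,\eta,r)\,\nu .
\end{equation}
Here $\eta\in L$, $r\ge0$, and $\nu\in V$ is any unit vector orthogonal to $U$
for $\langle\,,\rangle_t$. The coefficients $a_0,a_1$ are continuous sections of
$(\Cl_t(U))_t$ over $T\times L\times[0,\infty)$ vanishing at infinity, with
$a_1(t,\eta,0)=0$. They are determined by $a$.
\end{lem}

\begin{proof}
Let $a\in\A_L$. Choose $L'\supset L$ of one dimension more, and a unit normal
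$\nu_t\in U'$ to $U$ depending continuously on $t$. Since
$\Cl_t(U')=\Cl_t(U)\oplus\Cl_t(U)\nu_t$, condition (b) gives unique sections
$a_0,a_1$, continuous and vanishing at infinity, such that \eqref{eq:form} holds
for $\nu=\nu_t$. Any other unit normal is the image of $\nu_t$ under a
reflection fixing $L$, so (a) gives \eqref{eq:form} for all $\nu$. Comparing
$\nu$ and $-\nu$ at $r=0$ shows that $a_1(t,\eta,0)=0$.

Conversely, \eqref{eq:form} defines a bounded function satisfying (a). On
$T\times L'$, the map $(t,\xi)\mapsto(t,\eta,r)$ is continuous and proper, and
$\nu$ is continuous where $r>0$. Since $a_1$ vanishes where $r=0$, (b) follows.
\end{proof}

In particular $\A_L$ is separable. So is $\A$, because $V$ has countable
dimension. For $p\in E$, consider the scalar functions
\begin{equation}\label{eq:unit}
u(t,\xi)=\varphi(t)\,\psi(\|\xi-p\|_t),\qquad
\varphi\in C_c(T),\quad\psi\in C_c([0,\infty)).
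\end{equation}
They belong to $\A_{\{p\}}$. If $p\in L$ and $a\in\A_L$, then Lemma
\ref{lem:form} shows that $\|a(t,\xi)\|\to0$ as $(t,\|\xi-p\|_t)$ tends to
infinity in $T\times[0,\infty)$. Hence, as $\varphi,\psi\ge0$ increase to $1$,
the functions \eqref{eq:unit} form an approximate unit for $\A$.

\begin{lem}\label{lem:proper}
The algebra $\A$ is $\Gamma$-proper.
\end{lem}

\begin{proof}
The scalar-valued functions in $\A$ form an invariant central subalgebra
$C_0(W)$, where $W$ is its spectrum. It contains the approximate unit
\eqref{eq:unit} with $p=\delta_e$. So $\A$ is over $W$, and on each compact
subset of $W$ some such $u$ is nowhere zero. It remains to show that
$u\cdot gu=0$ for all but finitely many $g$.

Let $\varphi$ be supported in the compact set $C$, and $\psi$ in $[0,R]$. If
$u\cdot gu$ is nonzero at $(t,\xi)$, then $t\in C\cap gC$, and $\xi$ is within
$\|\cdot\|_t$-distance $R$ of both $\delta_e$ and $\delta_g$. Thus
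$k_t(e,g)\le4R^2$, and Definition \ref{def:family}(3) leaves finitely many $g$.
\end{proof}

\subsection{The Bott element}
For $p\in E$, put
\[
F_p(t,\xi)=\frac{\xi-p}{\sqrt{1+\|\xi-p\|_t^2}}\in V\subset\Cl_t(V).
\]
If $p\in L$, this function satisfies (a), and it is a bounded continuous section
over $T\times L'$ for each $L'\supset L$. It is therefore a self-adjoint
multiplier of each such $\A_L$, and hence of $\A$. We have $gF_p=F_{gp}$ and, at
the point $(t,\xi)$,
\[
1-F_p^2=\frac1{1+\|\xi-p\|_t^2},\qquad
\|F_p-F_q\|\le\frac{2\|p-q\|_t}{\sqrt{1+\|\xi-p\|_t^2}}.
\]
The estimate follows from
$\big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\big\|\le\frac{2\|x-y\|}{\|x\|}$, applied
to $x=(1,\xi-p)$ and $y=(1,\xi-q)$ in $\R\oplus V$. Consequently
\begin{equation}\label{eq:compact}
\varphi\,(1-F_p^2)\in\A\quad\text{and}\quad\varphi\,(F_p-F_q)\in\A
\qquad(\varphi\in C_c(T),\ p,q\in E).
\end{equation}

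\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $D'=D\otimes_{C_0(T)}\A$ be the quotient of $D\otimes_{\max}\A$ by the
relations $\varphi d\otimes a=d\otimes\varphi a$, with the diagonal action of
$G$. It is $\Gamma$-proper by Lemma \ref{lem:proper}. Since $C_c(T)D$ is dense
in $D$, \eqref{eq:compact} shows that $1\otimes F_p$ satisfies \eqref{eq:cycle}
and that its class
\[
\beta\in KK^G_1(D,D')
\]
does not depend on $p$. We claim that $\beta$ is a weak $K$-equivalence.

Let $H\le G$ be finite. Choose $p\in E$ fixed by $H$, by averaging an orbit. As
$\Gamma$ is infinite, every irreducible real representation of the image of $H$
in $\Gamma$ has infinite multiplicity in $V$. So each finite-dimensional
invariant subspace $U\subset V$ lies in one isomorphic to
$U\oplus U\cong U\otimes_\R\C$. We can therefore write $V$ as an increasing
union of finite-dimensional invariant subspaces $U_n$, each admitting the
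structure of a unitary representation of $H$. Then
\[
D'=\varinjlim D_n,\qquad D_n=D\otimes_{C_0(T)}\A_{p+U_n},
\]
because maximal tensor products and quotients commute with inductive limits.
The $H$-invariant multiplier $1\otimes F_p$ defines classes
$\beta_n\in KK^H_1(D,D_n)$. The maps $D_n\to D_{n+1}\to D'$ are nondegenerate by
\eqref{eq:unit}, so they carry $\beta_n$ to $\beta_{n+1}$ and to the restriction
of $\beta$. By continuity of $K^H_*$, it suffices to show that each $\beta_n$ is
invertible.

Fix a unitary structure on $U=U_n$, with real inner product
$\langle\,,\rangle$. Let $P_t$ be the positive operator on $U$ with
$\langle v,w\rangle_t=\langle P_tv,P_tw\rangle$. It is continuous in $t$, and
$P_{ht}=hP_th^{-1}$ for $h\in H$. We use it to identify
$(U,\langle\,,\rangle_t)$ with $(U,\langle\,,\rangle)$ and $\Cl_t(U)$ with
$\Cl(U)$, continuously and $H$-equivariantly. In the notation of Lemma
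\ref{lem:form}, define
\begin{gather*}
\A_{p+U}\longrightarrow C_0(T\times U\times\R,\Cl(U)),\qquad a\longmapsto\hat a,\\
\hat a(t,v,\pm r)=a_0(t,p+v,r)\pm a_1(t,p+v,r)\,\varepsilon\qquad(r\ge0).
\end{gather*}
This is a $*$-homomorphism because $\pm\varepsilon$, like $\nu$, is a
self-adjoint unitary anticommuting with $U$. It is bijective, as one sees by
splitting a function on $\R$ into its even and odd parts. It is $C_0(T)$-linear
and $H$-equivariant, and it takes $F_p$ to the multiplier of Theorem
\ref{thm:bott}. Hence $D_n\cong D\otimes C_0(U\times\R,\Cl(U))$, and $\beta_n$ is
the exterior product of $1_D$ with an invertible element.
\end{proof}

\section{A geometric construction}\label{sec:geom}

In this section, we obtain a proper family of kernels from a coarse embedding of
a normal subgroup.

\begin{prop}\label{prop:kernels}
Let $\Lambda$ be a coarsely embeddable normal subgroup of a countable group
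$\Gamma$, and let $Z$ be a proper $\Gamma/\Lambda$-space. Then there are a
nonempty compact convex metrizable set $Y$ with an affine $\Gamma$-action, and a
proper family of kernels on $\Gamma$ over $Y\times Z$.
\end{prop}

\begin{proof}
Put $Q=\Gamma/\Lambda$ and choose a representative $\sigma(s)\in s$ of each
coset $s\in Q$. Take $f$ and $\rho_\pm$ as in \eqref{eq:ce}. Let $Y$ be the set
of real functions $y$ on $\{(g,h)\in\Gamma^2:g^{-1}h\in\Lambda\}$ which restrict
to a negative type kernel on each coset and satisfy
\[
\rho_-(|g^{-1}h|)^2\le y(g,h)\le\rho_+(|g^{-1}h|)^2 .
\]
This is a closed convex subset of a countable product of compact intervals, and
$\Gamma$ acts on it by $(\gamma y)(\gamma g,\gamma h)=y(g,h)$. It contains the
function $y(\sigma(s)m,\sigma(s)n)=\|f(m)-f(n)\|^2$.

The proper $Q$-space $Z$ has a cut-off function
\cite[Ch.~VII, \S2, no.~4]{Bou}. Its translates are continuous functions
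$c_s\colon Z\to[0,1]$, $s\in Q$, such that $\sum_sc_s=1$,
$c_{\gamma s}(\gamma z)=c_s(z)$, and each compact set meets only finitely many of
their supports. Define maps $\pi_s\colon\Gamma\to s$ by
$\pi_s(g)=g\,\sigma(g^{-1}s)$. They satisfy
$\pi_{\gamma s}(\gamma g)=\gamma\,\pi_s(g)$. Now put
\begin{equation}\label{eq:kernel}
k_{(y,z)}(g,h)=\sum_{s\in Q}c_s(z)\,y\big(\pi_s(g),\pi_s(h)\big).
\end{equation}
This is a convex combination of negative type kernels. The sum is locally finite
in $z$, so it is continuous in $(y,z)$. Equivariance follows on replacing $s$ by
$\gamma s$.

To check Definition \ref{def:family}(3), let $C\subset Z$ be compact and $R>0$.
The set $S$ of those $s\in Q$ for which $c_s|_C\ne0$ or $C\cap sC\ne\emptyset$ is
finite. Suppose that $y\in Y$, $z\in C\cap gC$ and $k_{(y,z)}(e,g)\le R$. Then
$g\Lambda\in S$, and $y(\pi_s(e),\pi_s(g))\le R$ for some $s\in S$. So the
element
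\[
n=\pi_s(e)^{-1}\pi_s(g)=\sigma(s)^{-1}\,g\,\sigma(g^{-1}s)
\]
lies in the finite set $\{n\in\Lambda:\rho_-(|n|)^2\le R\}$. As $s\in S$ and
$g^{-1}s\in S^{-1}S$, there are only finitely many possibilities for
$g=\sigma(s)\,n\,\sigma(g^{-1}s)^{-1}$.
\end{proof}

\begin{rem}
The kernels \eqref{eq:kernel} are controlled only over compact subsets of $Z$.
This is why they exist even when $\Gamma$ is not coarsely embeddable, as in
\cite{AT}. Theorem \ref{thm:step} needs no uniform control.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

In this section, we combine the two constructions into a single step and apply
that step twice.

\begin{prop}\label{prop:lift}
Let $\Gamma$ be a quotient of $G$ and let $\Lambda$ be a coarsely embeddable
normal subgroup of $\Gamma$. Then every $\Gamma/\Lambda$-proper $G$-algebra $D$
admits a weak $K$-equivalence to a $\Gamma$-proper $G$-algebra.
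\end{prop}

\begin{proof}
Let $D$ be over the proper $\Gamma/\Lambda$-space $Z$, and take $Y$ from
Proposition \ref{prop:kernels}. A finite subgroup $H\le G$ fixes a point of $Y$,
namely the average of an orbit, and the linear contraction to this point is
$H$-equivariant. So the inclusion $D\to C(Y)\otimes D$ is an $H$-homotopy
equivalence for every such $H$, and hence a weak $K$-equivalence. The algebra
$C(Y)\otimes D$ is over $Y\times Z$, and Theorem \ref{thm:step} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $B$ is separable. It is proper for the trivial quotient of
$G$. Apply Proposition \ref{prop:lift} with $(\Gamma,\Lambda)=(G/N,G/N)$, and
then with $(\Gamma,\Lambda)=(G,N)$. Composing, we obtain a $G$-proper algebra
$D$ and a weak $K$-equivalence $x\in KK^G_i(B,D)$. In the commutative diagram
\[
\begin{CD}
KK^G_*(\mathcal{E}G,B) @>{\mu_B}>> K_*(B\rtimes_{\mathrm r}G)\\
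@V{x_*}VV @VV{x_*}V\\
KK^G_{*+i}(\mathcal{E}G,D) @>{\mu_D}>> K_{*+i}(D\rtimes_{\mathrm r}G)
\end{CD}
\]
the left arrow is bijective by Theorem \ref{thm:down}, and the bottom arrow by
Theorem \ref{thm:proper}. Hence $\mu_B$ is split injective.

A general $B$ is the directed union of its separable invariant $C^*$-subalgebras
$B_j$, and $\mu_B$ is the direct limit of the maps $\mu_{B_j}$. For the target,
this is continuity of $K$-theory. For the domain, it holds because $G$ is
countable and a Kasparov cycle, or a homotopy of cycles, with separable first
variable is defined over some $B_j$. A direct limit of injective maps is
injective.
\end{proof}

\begin{rem}
One application of Proposition \ref{prop:lift} recovers the injectivity theorem
of \cite{STY}. Applying it $m$ times gives Theorem \ref{thm:main} for every
countable group $G$ with a chain $1=N_0\le\dots\le N_m=G$ of normal subgroups of
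$G$ whose factors $N_j/N_{j-1}$ are coarsely embeddable.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AT} G.~Arzhantseva and R.~Tessera, \emph{Admitting a coarse embedding
is not preserved under group extensions}, Int. Math. Res. Not. (2019), no.~20,
6480--6498.

\bibitem{At} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic
operators}, Quart. J. Math. Oxford \textbf{19} (1968), 113--140.

\bibitem{BCH} P.~Baum, A.~Connes and N.~Higson, \emph{Classifying space for
proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math.
\textbf{167} (1994), 240--291.

\bibitem{Bou} N.~Bourbaki, \emph{Int\'egration, Chapitres 7 et 8}, Hermann,
Paris, 1963.

\bibitem{CE} J.~Chabert and S.~Echterhoff, \emph{Permanence properties of the
Baum--Connes conjecture}, Doc. Math. \textbf{6} (2001), 127--183.

\bibitem{CEM} J.~Chabert, S.~Echterhoff and R.~Meyer, \emph{Deux remarques sur
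l'application de Baum--Connes}, C. R. Acad. Sci. Paris S\'er. I \textbf{332}
(2001), 607--610.

\bibitem{CEO} J.~Chabert, S.~Echterhoff and H.~Oyono-Oyono, \emph{Going-down
functors, the K\"unneth formula, and the Baum--Connes conjecture}, Geom. Funct.
Anal. \textbf{14} (2004), 491--528.

\bibitem{Del} C.~Dell'Aiera, \emph{Coarse geometry of Hecke pairs and the
Baum--Connes conjecture}, arXiv:2112.10120.

\bibitem{Deng} J.~Deng, \emph{The Novikov conjecture and extensions of coarsely
embeddable groups}, J. Noncommut. Geom. \textbf{16} (2022); arXiv:1910.05381.

\bibitem{ELPW} S.~Echterhoff, W.~L\"uck, N.~C. Phillips and S.~Walters,
\emph{The structure of crossed products of irrational rotation algebras by
finite subgroups of $\mathrm{SL}_2(\mathbb Z)$}, J. Reine Angew. Math.
\textbf{639} (2010), 173--221; arXiv:math/0609784.

\bibitem{GWY} S.~Gong, J.~Wu and G.~Yu, \emph{The Novikov conjecture, the group
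of volume preserving diffeomorphisms and Hilbert--Hadamard spaces}, Geom. Funct.
Anal. \textbf{31} (2021), 206--267.

\bibitem{GHT} E.~Guentner, N.~Higson and J.~Trout, \emph{Equivariant $E$-theory
for $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{148} (2000), no.~703.

\bibitem{Hig} N.~Higson, \emph{Bivariant $K$-theory and the Novikov conjecture},
Geom. Funct. Anal. \textbf{10} (2000), 563--581.

\bibitem{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for
groups which act properly and isometrically on Hilbert space}, Invent. Math.
\textbf{144} (2001), 23--74.

\bibitem{HKT} N.~Higson, G.~Kasparov and J.~Trout, \emph{A Bott periodicity
theorem for infinite dimensional Euclidean space}, Adv. Math. \textbf{135}
(1998), 1--40.

\bibitem{Kas80} G.~Kasparov, \emph{The operator $K$-functor and extensions of
$C^*$-algebras}, Math. USSR Izv. \textbf{16} (1981), 513--572.

\bibitem{Kas88} G.~Kasparov, \emph{Equivariant $KK$-theory and the Novikov
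conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{KY} G.~Kasparov and G.~Yu, \emph{The Novikov conjecture and geometry of
Banach spaces}, Geom. Topol. \textbf{16} (2012), 1859--1880.

\bibitem{OO} H.~Oyono-Oyono, \emph{Baum--Connes conjecture and extensions},
J. Reine Angew. Math. \textbf{532} (2001), 133--149.

\bibitem{STY} G.~Skandalis, J.-L. Tu and G.~Yu, \emph{The coarse Baum--Connes
conjecture and groupoids}, Topology \textbf{41} (2002), 807--834.

\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages
moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\bibitem{Yu} G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which
admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139}
(2000), 201--240.

\bibitem{Zhang} J.~Zhang, \emph{The Baum--Connes and the Mishchenko--Kasparov
assembly maps for group extensions}, arXiv:2601.09615.

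\end{thebibliography}

\end{document}
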